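\documentclass[12pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varpi}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}:}
\newcommand{\pf}[1]{\medskip\noindent\textsl{#1}:}
\newcommand{\QED}{\hfill{\bf Q.E.D.}\medskip}

\begin{document}

\title{Uniqueness of $T_c$ in the Eliashberg theory of superconductivity:\\
Anisotropy, impurities, and Coulomb repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The linearized Eliashberg equations are studied on a general Fermi surface, with momentum-dependent
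interactions, elastic impurity scattering, and a Coulomb repulsion with Lorentzian frequency cutoff.
The question is whether a single critical temperature $T_c$ separates stability of the normal state
from instability. This has been known for the isotropic model without repulsion.
Here it is proved in three further cases:
(i) for arbitrarily anisotropic attractive interactions of any strength;
(ii) for interactions of any sign and any Coulomb repulsion, if the coupling strength stays below $4$
on the Fermi surface;
(iii) for the isotropic model at any coupling strength, with Coulomb parameter $\mu\le\frac12$.
It is also shown that the unrestricted statement is false: a two-band model with phonons, impurities,
and an arbitrarily small constant $\mu$ can be re-entrant.
The positive results follow from a virial identity for a M\"obius flow of imaginary time.
\end{abstract}

\section{Introduction}

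Kiessling, Altshuler and Yuzbashyan \cite{KAY1,KAY2,KAY3} put the study of the critical temperature of
Eliashberg theory on a rigorous footing. For dispersive phonons with coupling strength $\lambda$ and
normalized spectrum $P$ supported in $[0,\overline\Omega]$, they showed that the normal state loses its linear
stability at a coupling $\lambda=\Lambda(P,T)$. They also showed that $\Lambda$ increases strictly with $T$ when
$T\ge\overline\Omega/2\sqrt2\pi$ \cite[Thms.~1--3]{KAY2}. This defines a unique $T_c$ for large enough $\lambda$.

The restriction on $\lambda$ was removed in 2026 by Kondratev \cite{Kon} and by Rens \cite{Rens1}, who also
proved the sharp upper bound on $T_c$ conjectured in \cite{KAY2}. Rens \cite{Rens2} and Siraj \cite{Siraj} then
identified $T_c$ with the thermodynamic transition temperature.
(For \cite{Kon,Siraj} we rely on the accounts in \cite{Rens1,Rens2}.)

These uniqueness theorems concern the isotropic model without Coulomb repulsion. They rest on a comparison
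principle whose first-order form is due to Bergmann and Rainer \cite{BR}: strengthening the interaction at any
frequency transfer favors superconductivity, and cooling strengthens it at all nonzero transfers.
This argument does not extend to the models used for real materials. On an anisotropic Fermi surface an
interaction between two regions with different gaps also breaks pairs. With Coulomb repulsion the gap function
can change sign, and uniqueness in that case is expressly left open in \cite[Sect.~3]{Rens1}.

In this paper we treat both situations, and we show where uniqueness ends. Instead of comparing the
interactions at two temperatures term by term, we deform the gap function along with the temperature, so that it
stays nearly fixed as a function of the physical frequency. A dilation would do this exactly, but the Matsubara
lattice admits none. We use a generator of the discrete series of $SL(2,\RR)$ as a substitute.
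Virial arguments and this generator are both classical. The new point is that the error of the substitution can be
computed in closed form and has useful signs.

We first specify the model and state our results. The proofs follow in
sections~\ref{sec:virial}--\ref{sec:reentry}.

\section{The anisotropic Eliashberg model}

We set $k_B=\hbar=1$, $\omega_n:=(2n+1)\pi T$, and
\begin{equation}
\vp:=\frac{\omega}{2\pi T},\qquad f_\omega(k):=\frac{\vp^2}{\vp^2+k^2}.
\end{equation}
The Fermi surface is a probability space $(X,dx)$, with $dx$ the normalized density of states.
A finite $X$ gives a multiband model. Let $\nu$ be a finite measure on $(0,\infty)$ with finite second moment.
The material is described by a cutoff $\omega_c>0$ and by the following bounded measurable real kernels, which are
symmetric in $x,y$ and independent of $T$:
\begin{itemize}
\item boson couplings $a^Z(x,y,\omega)$ and $a^\Delta(x,y,\omega)$, with $|a^\Delta|\le a^Z$;
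\item elastic scattering rates $\gamma^Z(x,y)$ and $\gamma^\Delta(x,y)$, with $|\gamma^\Delta|\le\gamma^Z$;
\item a positive semidefinite Coulomb kernel $\mu(x,y)$.
\end{itemize}
Phonons have $a^\Delta=a^Z$, with $a^Z\nu(d\omega)=2\alpha^2\!F(x,y,\omega)\,d\omega/\omega$. Spin fluctuations have
$a^\Delta=-a^Z$. Non-magnetic impurities have $\gamma^\Delta=\gamma^Z$, and magnetic ones lower $\gamma^\Delta$.

Put $\lambda^\bullet_k:=\int f_\omega(k)\,a^\bullet\,\nu(d\omega)$ for $\bullet\in\{Z,\Delta\}$.
In terms of $\theta_n=\Delta_n/|\omega_n|$, the linearized equations (cf.\ \cite{AM}) read
\begin{align}
\tilde\omega_n(x)&=\omega_n+\int_X\Big[\pi T\sum_{m\in\ZZ}\lambda^Z_{n-m}\,\mathrm{sgn}\,\omega_m
+\gamma^Z\,\mathrm{sgn}\,\omega_n\Big]dy,\label{eq:Z}\\
|\tilde\omega_n(x)|\,\theta_n(x)&=\int_X\Big[\pi T\sum_{m\in\ZZ}\big(\lambda^\Delta_{n-m}-\mu f_{\omega_c}(n-m)\big)
\theta_m(y)+\gamma^\Delta\theta_n(y)\Big]dy.\label{eq:gap}
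\end{align}
The Coulomb term carries a Lorentzian cutoff. The customary sharp cutoff makes the equations discontinuous in $T$ and
is not treated here. As in \cite{KAY2}, we consider even-frequency pairing, $\theta_{-n-1}=\theta_n$.

For an even summable $w:\ZZ\to\RR$, define bounded operators on real $\ell^2(\NN_0)$ by
\begin{equation}
(\fS[w]\theta)_n:=\theta_n\sum_{|k|\le n}w(k),\qquad
(\fD[w]\theta)_n:=\sum_{m\ge0}\big(w(n-m)+w(n+m+1)\big)\theta_m,
\end{equation}
and put $\fE[w]:=\fS[w]-\fD[w]$ and $(\fO\theta)_n:=(2n+1)\theta_n$.
The operator $\fD[w]$ convolves the even extension of $\theta$ with $w$. Hence $\fD[w]\ge0$ whenever
$\hat w(\tau):=\sum_kw(k)e^{ik\tau}\ge0$. This applies to $f_\omega$, because
\begin{equation}\label{eq:fhat}
\hat f_\omega(\tau)=\pi\vp\,\frac{\cosh\vp(\pi-\tau)}{\sinh\pi\vp},\qquad 0\le\tau\le\pi .
\end{equation}
The operator $\fE[w]$ does not depend on $w(0)$, and its quadratic form is
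\begin{equation}\label{eq:E}
\langle\theta,\fE[w]\theta\rangle=\tfrac12\sum_{n,m\ge0}
\big[w(n-m)(\theta_n-\theta_m)^2-w(n+m+1)(\theta_n+\theta_m)^2\big].
\end{equation}

On $L^2(X)$, let $Z_\omega$ be multiplication by $Z_\omega(x):=\int a^Z(x,y,\omega)dy$. Let $V_\omega$ and $U$ have the
kernels $a^\Delta$ and $\mu$, and let $(\Gamma\theta)(x):=\int[\gamma^Z\theta(x)-\gamma^\Delta\theta(y)]dy$.
Our hypotheses give $V_\omega\le Z_\omega$, $U\ge0$, and $\Gamma\ge0$.
Equations (\ref{eq:Z}), (\ref{eq:gap}) say that $\fL(T)\theta=0$, where
\begin{equation}\label{eq:L}
\fL(T):=\pi T\Big[\fO+\int\big(\fS[f_\omega]\otimes Z_\omega-\fD[f_\omega]\otimes V_\omega\big)\nu(d\omega)
+\fD[f_{\omega_c}]\otimes U\Big]+\Gamma
\end{equation}
is self-adjoint on the domain of $\fO$ in $\ell^2(\NN_0)\otimes L^2(X)$. We define
\begin{equation}
\eps(T):=\inf\mathrm{spec}\,\fL(T),\qquad \lambda(x):=\int Z_\omega(x)\,\nu(d\omega).
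\end{equation}
The normal state is linearly stable if $\eps(T)>0$ and unstable if $\eps(T)<0$. Up to sign and normalization,
$\eps$ is the pair-breaking parameter of \cite{BR}. The function $\lambda(x)$ is the local coupling strength.

The model of \cite{KAY2} is the case in which $X$ is a point, $a^Z=a^\Delta=1$, $\nu=\lambda P$, and $U=\Gamma=0$.
Then $\fL=\pi T\,\fO^{1/2}(1-\lambda\mathfrak{K})\fO^{1/2}$, with $\mathfrak{K}(P,T)$ the operator constructed there.

\section{Main results}

We say that a model has a \textsl{unique critical temperature} if there is a $T_c\in[0,\infty)$ such that $\eps(T)<0$
for $T<T_c$ and $\eps(T)>0$ for $T>T_c$. The value $T_c=0$ means that there is no instability.

\hd{Theorem 1} \textsl{Suppose that $a^\Delta\ge0$, $\gamma^\Delta\ge0$, and $\mu=0$. Then $\eps$ is strictly increasing on
$(0,\infty)$, and the model has a unique critical temperature. If moreover $a^\Delta=a^Z$, $\gamma^\Delta=\gamma^Z$, and
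$\int\lambda(x)dx>0$, then $T_c>0$.}
\medskip

There is no restriction on the strength or the anisotropy of the coupling. When $X$ is a point, Theorem~1 contains
the uniqueness theorem of \cite{Kon,Rens1}.

For phonons and non-magnetic impurities we drop the superscripts $Z,\Delta$. The spin chain functional of
\cite{YA,KAY2} then has the anisotropic form
\begin{align}
K(\Theta):={}&\sum_{n\ge0}(2n+1)\int\big(1-\cos\theta_n(x)\big)dx\notag\\
&+\frac12\sum_{n,m\ge0}\iint\Big\{\Big(\lambda_{n-m}+\frac{\gamma\,\delta_{nm}}{\pi T}\Big)
\big[1-\cos(\theta_n(x)-\theta_m(y))\big]\notag\\
&\hspace{3.2cm}-\lambda_{n+m+1}\big[1-\cos(\theta_n(x)+\theta_m(y))\big]\Big\}dx\,dy,
\end{align}
defined for angles $\Theta$ for which the first sum is finite. The next statement extends part of
\cite{Rens2,Siraj} to this setting.

\hd{Corollary 1} \textsl{For phonons and non-magnetic impurities, with $\mu=0$, the normal state $\Theta=0$ is a global
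minimizer of $K$ if and only if $T\ge T_c$. For $T>T_c$ it is the only one, modulo $2\pi$.}
\medskip

The next two theorems allow repulsion.

\hd{Theorem 2} \textsl{Suppose that $\mathrm{ess\,sup}_x\,\lambda(x)<4$. Then $\eps$ is strictly increasing on
$(0,\infty)$, and the model has a unique critical temperature. No condition is placed on the signs of $a^\Delta$ and
$\gamma^\Delta$, or on the size of $\gamma^Z$, $\mu$, and $\omega_c$.}

\hd{Theorem 3} \textsl{Let $X$ be a point, $a^\Delta=a^Z=1$, $\Gamma=0$, and $0\le\mu\le\frac12$. Then the model has a unique
critical temperature for every $\nu=\lambda P$ and every $\omega_c$.}
\medskip

One would like to drop all of these hypotheses. This is impossible.

\hd{Theorem 4} \textsl{For every $\mu_0>0$ there is a two-band model with $a^\Delta=a^Z$, $\gamma^\Delta\ge0$, and a constant
Coulomb kernel $\mu\in(0,\mu_0)$, for which there are temperatures $T_1<T_2<T_3$ with}
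\[
\eps(T_1)>0,\qquad\eps(T_2)<0,\qquad\eps(T_3)>0 .
\]

Thus Theorem~1 fails if an arbitrarily small $\mu$ is admitted, and the number $4$ in Theorem~2 cannot be replaced by
$\infty$.

\hd{Remark 1} \textsl{Re-entrance is familiar from Kondo alloys \cite{MHZ}, where the impurity scattering rate depends on
$T$. In Theorem~4 all material data are independent of $T$.}

\hd{Remark 2} \textsl{Since $\fD[f_\omega]\ge0$, every model obeys}
\begin{equation}\label{eq:lower}
\fL(T)\ge\pi T\Big[\fO+\int\fE[f_\omega]\otimes Z_\omega\,\nu(d\omega)\Big].
\end{equation}
\textsl{The integral has norm $O(T^{-2})$, so $\eps(T)>0$ for large $T$. The right-hand side is a direct integral of
isotropic operators. The bound $T_c\le0.1827\ldots\sqrt{\lambda\langle\omega^2\rangle}$ of \cite{Kon,Rens1} therefore holds for
all instability temperatures here, with $\mathrm{ess\,sup}_x\int\omega^2Z_\omega(x)\nu(d\omega)$ in place of
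$\lambda\langle\omega^2\rangle$.}

\section{A virial identity}\label{sec:virial}

Fix $\omega$ and write $f=f_\omega$ and $u:=\vp^2$. Put $g(k):=kf(k)=u\,\mathrm{Re}\,z^{-1}$, where $z:=k+i\vp$. Then
\begin{equation}\label{eq:gprime}
\partial_T(Tf)=f-\vp\,\partial_\vp f=g'=f(2f-1).
\end{equation}
With $\delta g(k):=\frac12\big(g(k+1)-g(k-1)\big)$, we define
\begin{equation}\label{eq:r}
r(k):=g'(k)-\delta g(k)=u\,\mathrm{Re}\frac1{z^2(z^2-1)}
=u\,\frac{k^4-(6u+1)k^2+u(u+1)}{(k^2+u)^2\,|z^2-1|^2}.
\end{equation}
Its Fourier series is $\hat f-\vp\partial_\vp\hat f+\sin\tau\,\partial_\tau\hat f$. By (\ref{eq:fhat}), for $0\le\tau\le\pi$,
\begin{equation}\label{eq:rhat}
\hat r(\tau)=\Big(\frac{\pi\vp}{\sinh\pi\vp}\Big)^2\cosh\vp\tau
+\pi\vp^2(\tau-\sin\tau)\frac{\sinh\vp(\pi-\tau)}{\sinh\pi\vp}>0 .
\end{equation}
Hence $\fD[r]\ge0$. For a scalar sequence $\theta$ we put $d_j:=\theta_{j-1}-\theta_j$, $j\ge1$, and
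\begin{equation}
J(\theta):=\sum_{j\ge1}j\,d_j^2,\qquad
F_\vp(\theta):=\sum_{j\ge1}g(j)\,d_j^2+\langle\theta,\fE[r]\theta\rangle .
\end{equation}
If $\theta$ depends on $x$, then $J(\theta)$ means $\int J(\theta(x))dx$.

\hd{Proposition 1} \textsl{Let $X$ be finite, and let $\theta$ be an eigenvector of $\fL(T)$. Then}
\begin{equation}\label{eq:virial}
\frac1\pi\langle\theta,\fL'(T)\theta\rangle\ \ge\ J(\theta)+\iint Z_\omega(x)\,F_\vp(\theta(x))\,dx\,\nu(d\omega).
\end{equation}

\pf{Proof} Define the antisymmetric operator
\begin{equation}
(\fA\theta)_n:=\tfrac12\big[n\,\theta_{n-1}-(n+1)\,\theta_{n+1}\big].
\end{equation}
In imaginary time it generates the M\"obius flow of the vector field $\sin\tau\,\partial_\tau$.
For a diagonal operator $W$ one has $2\langle\fA\theta,W\theta\rangle=\sum_{j\ge1}j(W_j-W_{j-1})\theta_j\theta_{j-1}$.
We insert $2\theta_j\theta_{j-1}=\theta_j^2+\theta_{j-1}^2-d_j^2$ and use $g(n)+g(n+1)=\sum_{|k|\le n}\delta g(k)$. This gives
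\begin{align}
2\langle\fA\theta,\fO\theta\rangle&=\langle\theta,\fO\theta\rangle-J(\theta),\label{eq:c1}\\
2\langle\fA\theta,\fS[f]\theta\rangle&=\langle\theta,\fS[\delta g]\theta\rangle-\sum_jg(j)d_j^2 .\label{eq:c2}
\end{align}
The formula for $\fA$ makes sense on all of $\ZZ$ and commutes with $n\mapsto-n-1$. On $\ZZ$, the commutator of
convolution by $f$ with $\fA$ has the matrix elements
\[
\tfrac12\big[(m+1-n)f(n-m-1)+(n+1-m)f(n-m+1)\big]=\delta g(n-m).
\]
Therefore
\begin{equation}\label{eq:c3}
2\langle\fA\theta,\fD[f]\theta\rangle=\langle\theta,\fD[\delta g]\theta\rangle .
\end{equation}
Identities (\ref{eq:c1})--(\ref{eq:c3}) extend by continuity from finitely supported $\theta$ to the domain of $\fO$.
They remain valid after tensoring with a symmetric matrix, as one sees by diagonalizing it.

By (\ref{eq:gprime}), $\fL'(T)/\pi$ is the bracket in (\ref{eq:L}) with each $f$ replaced by the corresponding $g'$.
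For an eigenvector, $\langle\fA\theta,\fL\theta\rangle=0$ by antisymmetry, and also $\langle\fA\theta,\Gamma\theta\rangle=0$.
Subtracting $2\langle\fA\theta,\fL\theta\rangle/\pi T$ from the left-hand side of (\ref{eq:virial}), we find that the difference of
the two sides of (\ref{eq:virial}) is exactly
\[
\int\big\langle\theta,\fD[r_\omega]\otimes(Z_\omega-V_\omega)\,\theta\big\rangle\,\nu(d\omega)
+\big\langle\theta,\fD[r_{\omega_c}]\otimes U\,\theta\big\rangle .
\]
This is non-negative by (\ref{eq:rhat}). \QED

The pairing kernel, the impurities, and the repulsion do not appear on the right of (\ref{eq:virial}). What remains is a
problem about one scalar sequence and one parameter.

\section{Lower bounds on $F_\vp$}\label{sec:F}

Let $\mathcal C$ be the cone of non-negative, non-increasing sequences in $\ell^2(\NN_0)$. This section proves the following.

\hd{Proposition 2} \textsl{Let $\vp>0$ and $\langle\theta,\fO\theta\rangle<\infty$. Then:}
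\begin{enumerate}
\item[(a)] \textsl{$F_\vp(\theta)\ge0$ if $\theta\in\mathcal C$;}
\item[(b)] \textsl{$F_\vp(\theta)\ge-\frac14J(\theta)$;}
\item[(c)] \textsl{$F_\vp(\theta)\ge-\frac12f(1)J(\theta)$ if $J(\theta)\le\frac32\theta_0^2$.}
\end{enumerate}
Parts (b) and (c) will be deduced from inequalities valid for all $\theta$. By truncation, it suffices to prove those
inequalities, and (a), for finitely supported $\theta$.

\subsection{The kernel}

For $j\in\ZZ$ put
\begin{equation}
\sigma(j):=\sum_{k>|j|}(k-|j|)\,r(k),\qquad\rho_\infty:=-\sigma(0),\qquad\rho(j):=\rho_\infty+\sigma(j).
\end{equation}
For $n\ge0$ put $\rho'(n):=\rho(n+1)-\rho(n)=-\sum_{k>n}r(k)$.
The second difference of $\rho$ equals $r$ except at $0$, and $r(0)$ does not affect $\fE[r]$.
Writing $\theta=\sum_jd_j\mathbf 1_{[0,j)}$ and summing twice by parts gives
\begin{equation}\label{eq:M}
\langle\theta,\fE[r]\theta\rangle=\sum_{j,l\ge1}M_{jl}\,d_jd_l,\qquad
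M_{jl}:=2\rho(\min\{j,l\})+\rho(j-l)-\rho(j+l).
\end{equation}
We will also use that
\begin{equation}\label{eq:count}
\rho(j+l)-\rho(j-l)=\sum_{|j-l|\le k<j+l}\rho'(k).
\end{equation}
For fixed $j$, each $k$ occurs in (\ref{eq:count}) for at most $2j$ values of $l$, since $k-j<l\le k+j$.

\hd{Lemma 1} \textsl{There is an $n_*\ge1$ with $\rho'(n)\ge0$ for $n<n_*$ and $\rho'(n)\le0$ for $n\ge n_*$. Write
$\rho_*:=\rho(n_*)$ and $\sigma_*:=\sigma(n_*)$. Then:}
\begin{enumerate}
\item[(i)] \textsl{$0\le\rho(j)\le j^2/2u$, and $\rho'(n)<0$ whenever $(n+1)^2\ge6u+1$;}
\item[(ii)] \textsl{for $j\ge1$, $\big|\sigma(j)-\frac16f(j)+\frac13f(j)^2\big|\le f(j)/30j^2$, so that $\sigma(j)\le\frac15f(j)$;}
\item[(iii)] \textsl{if $\vp\le1$, then $\rho_\infty\ge\sigma_*$;}
\item[(iv)] \textsl{if $\vp\ge1$, then $\frac18\le\rho_\infty\le\frac4{15}$, $\sigma_*\le\frac1{40}$, and
$\sum_{k\in\ZZ}|\sigma(k)|\le0.54\,\vp$.}
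\end{enumerate}

\pf{Proof} Put $\phi:=f(1)$, so that $r(0)=1-\phi$. By (\ref{eq:rhat}) and the product formula for $\sinh$,
\[
\hat r(0)=(1-\phi)\,y,\qquad y:=(1-\phi)\prod_{k\ge2}(1+u/k^2)^{-2}.
\]
The quantity $y$ decreases with $u$, and $y<0.15$ at $u=1$. We have
\begin{equation}\label{eq:rho1}
\rho(1)=\tfrac12\big(r(0)-\hat r(0)\big)=\tfrac12(1-\phi)(1-y)>0 .
\end{equation}
By (\ref{eq:r}), the $k\ge1$ with $r(k)<0$ form an interval, and $r(k)>0$ for $k^2\ge6u+1$.
So $\rho'$ starts positive, possibly rises, then falls, and finally rises to its limit $0$. This gives $n_*$ and the second
claim in (i). Since $\hat r\ge0$, we have $r(k)\le r(0)<1/u$, and with (\ref{eq:rho1}) this gives $\rho(j)\le j^2/2u$.
The inequality $\rho\ge0$ follows from unimodality and $\rho_\infty>0$, which is shown below.

For (ii), note that $1/(z^2(z^2-1))=\int_0^\infty(\sinh t-t)e^{-zt}dt$ when $\mathrm{Re}\,z>1$. Hence
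$\sigma(j)=u\,\mathrm{Re}\,\Phi(j+i\vp)$ for $j\ge1$, where $\Phi(z):=\int_0^\infty w(t)e^{-zt}dt$ and
\[
w(t):=\frac{\sinh t-t}{4\sinh^2(t/2)}=\frac{d}{dt}\Big(\frac t2\coth\frac t2\Big)
=\sum_{c\in2\pi\NN}\frac{4c^2t}{(t^2+c^2)^2}.
\]
The series shows that $w(0)=0$, $w'(0)=\frac16$, $w(t)\le t/6$, and $|w''(t)|\le48\,t\sum c^{-4}=t/30$.
Two integrations by parts give $|z^2\Phi(z)-\frac16|\le1/30j^2$ for $z=j+i\vp$, which is (ii). For later use we record that
\begin{equation}\label{eq:Phi}
\sum_{k>j}\frac{k-j}{k^2(k^2-1)}=\Phi(j)\le\frac1{6j^2},\qquad j\ge1 .
\end{equation}

Now $\rho_\infty=\rho(1)-\sigma(1)$. If $\vp\le1$, then $\phi\le\frac12$ and $y\le1-\phi$. So (\ref{eq:rho1}) and (ii) give
$\rho_\infty\ge\phi(\frac3{10}-\frac\phi6)>\frac\phi5\ge\sigma_*$, which is (iii).

If $\vp\ge1$, then $\frac12\le\phi<1$, and the same two facts give
\[
\tfrac18<0.425(1-\phi)-\tfrac15\phi+\tfrac13\phi^2\le\rho_\infty
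\le\tfrac12(1-\phi)-\tfrac2{15}\phi+\tfrac13\phi^2\le\tfrac4{15}.
\]
Also $\sigma(1)\le\phi(\frac15-\frac\phi3)\le\frac1{60}$, and $\sigma(j)\le f(\frac7{40}-\frac f3)<\frac1{40}$ for $j\ge2$.

Finally, (\ref{eq:rhat}) gives $\sum_\ZZ\sigma=-\frac12\hat r''(0)=-\frac12\phi y$.
The function $(-g')_+$ is unimodal on $[0,\infty)$, with integral $\vp/2$ and maximum $\frac18$.
Using (ii) and $f(k)\le\vp/2k$, we obtain
\[
\sum_\ZZ|\sigma|=4\sum_{k\ge1}\sigma(k)_++\frac{\phi y}2
\le\frac23\Big(\frac\vp2+\frac18\Big)+\frac{\zeta(3)}{15}\vp+\frac{0.15}4\vp\le0.54\,\vp .
\]
\QED

\subsection{Proof of part (a)}

Here all $d_j\ge0$. By (\ref{eq:M}) and $2d_jd_l\le d_j^2+d_l^2$, it suffices to show that
$\sum_l(M_{jl})_-\le g(j)$ for every $j$. Note that $M_{jl}\ge2\rho(\min\{j,l\})-\rho_*$.

Let $\vp\le1$. By Lemma~1(i) we may take $n_*\le2$. For $l\ge n_*$ we have $2\rho(l)\ge2\rho_\infty\ge\rho_*$ by (iii).
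If $n_*=2$, then also $2\rho(1)-\rho_*=-r(1)>0$. So all $M_{jl}\ge0$.

Let $\vp\ge1$, so that $\rho_*<0.3$. If $l\ge0.8\vp$, then $f(l)\le0.61$ and $\sigma(l)\ge-0.043$ by (ii). Hence
$2\rho(l)-\rho_*=\rho_\infty+2\sigma(l)-\sigma_*>0$. So $M_{jl}<0$ requires $\min\{j,l\}<0.8\vp$. There are three kinds of rows.
\begin{itemize}
\item If $j\le0.8\vp$, then (\ref{eq:count}) gives $\sum_l(M_{jl})_-\le2j\rho_*\le0.6j\le g(j)$.
\item If $0.8\vp<j\le3.9\vp$, then $\sum_l(M_{jl})_-\le0.8\vp\rho_*\le0.24\vp\le g(j)$.
\item If $j>3.9\vp$ and $l<0.8\vp$, then $j-l>3\vp$, so $\rho(j+l)\le\rho(j-l)$ by (i). Such a row has no negative entry.
\end{itemize}
\QED

\subsection{Proof of parts (b) and (c) for $\vp\ge1$}

Since $f(1)\ge\frac12$, it suffices to prove (b). We will twice use the elementary inequality
\begin{equation}\label{eq:cubic}
\frac\xi{12}+\frac\xi{1+\xi^2}\ge0.54\qquad\text{for }\xi\ge0.9 .
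\end{equation}
It holds because the cubic $\xi^3-6.48\xi^2+13\xi-6.48$ is positive at $0.9$ and at its local minimum, near $2.74$.

Write $\xi:=j/\vp$ and $R_j:=\sum_l|\rho(j+l)-\rho(j-l)|$. By (\ref{eq:count}) and Lemma~1(iv),
\[
R_j\le\min\big\{2j(\rho_\infty+2\sigma_*),\ 0.54\vp\big\}\le\vp\min\big\{\tfrac{19}{30}\xi,\ 0.54\big\}.
\]
Put $c_j:=\frac j4+g(j)-R_j$. Then (\ref{eq:M}) yields
\begin{equation}\label{eq:II}
F_\vp+\tfrac14J\ge2\sum_{n\ge0}\rho'(n)\theta_n^2+\sum_jc_jd_j^2 .
\end{equation}
For $\xi\ge0.9$, (\ref{eq:cubic}) gives $c_j\ge\vp\xi/6$. For $\xi\le0.9$ we have
\[
\frac{c_j}\vp\ge\frac\xi{1+\xi^2}-\frac{23}{60}\xi\ge0.15\min\{1,2\xi\},
\]
by concavity and inspection at $\xi=0,\,0.5,\,0.9$.

It remains to absorb the terms with $n\ge n_*$ in (\ref{eq:II}). Put
\[
\bar\theta:=\frac1{\rho_*}\sum_{n<n_*}\rho'(n)\theta_n,\qquad
\pi_j:=\frac{\rho(\min\{j,n_*\})}{\rho_*},\qquad
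\mathcal N:=2\rho_*\bar\theta^2+\sum_jc_jd_j^2 .
\]
By Jensen's inequality, the other terms in (\ref{eq:II}) add up to at least $\mathcal N$.
For $n\ge n_*$ we have $\theta_n=\bar\theta-\sum_{j\le n}\pi_jd_j$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:traceII}
2\sum_{n\ge n_*}|\rho'(n)|\theta_n^2\le\mathcal N\Big[\frac{\sigma_*}{\rho_*}
+2\sum_{j\ge1}\frac{\pi_j^2}{c_j}\,\sigma(\max\{j,n_*\})\Big].
\end{equation}
By Lemma~1 we have $\sigma_*/\rho_*\le\frac16$ and $\pi_j\le\min\{1,4\xi^2\}$. Hence $\pi_j^2\le\min\{1,2\xi\}$ and
$\pi_j^2/c_j\le6/(\vp\max\{\xi,0.9\})$. Also $\sigma(\max\{j,n_*\})\le\min\{\frac1{40},\frac1{5\xi^2}\}$.
The resulting majorant of the summand decreases with $j$, so the bracket in (\ref{eq:traceII}) is at most
\[
\frac16+12\int_0^\infty\frac{\min\{\frac1{40},\frac1{5\xi^2}\}}{\max\{\xi,0.9\}}\,d\xi
=\frac16+\frac3{10}\Big(\frac32+\ln\frac{\sqrt8}{0.9}\Big)<0.97 .
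\]
\QED

\subsection{Proof of parts (b) and (c) for $\vp\le1$}

Now $0<u\le1$. Put
\[
\alpha:=-\frac{r(1)}u=\frac{5-u}{(1+u)^2(4+u)}\in\big[\tfrac15,\tfrac54\big].
\]
We will prove that
\begin{equation}\label{eq:I}
\frac{F_\vp(\theta)}u\ge\frac\alpha5\,\theta_0^2-\frac2{3+5u}\,J(\theta).
\end{equation}
This implies (b), since $2u/(3+5u)\le\frac14$. It implies (c) because
$\frac2{3+5u}-\frac{2\alpha}{15}\le\frac1{2(1+u)}$. The last inequality is equivalent to
$15(1-u^2)(4+u)\le4(5-u)(3+5u)$, and $60+15u$ lies between these two sides.

For $k\ge2$ put $p_k:=r(k)_+/u$, and put $q:=r(2)_-/u$. By (\ref{eq:r}), for $k\ge3$ we have $r(k)>0$ and
$p_k\le1/k^2(k^2-1)$, while
\[
\frac{r(2)}u=\frac{u^2-23u+12}{(4+u)^2(1+u)(9+u)}.
\]
Clearing denominators shows that $p_2\le\alpha/15$ and $q\le\frac1{50}$. Moreover, $q=0$ if $u\le\frac12$. If $p_2>0$, then
$u<0.54$, and hence $\alpha>0.4$.

By (\ref{eq:E}), $\langle\theta,\fE[r]\theta\rangle=\sum_{k\ge1}r(k)E_k$, where
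\[
E_k:=\sum_{n\ge0}(\theta_n-\theta_{n+k})^2-A_k,\qquad A_k:=\tfrac12\sum_{n+m=k-1}(\theta_n+\theta_m)^2 .
\]
We have $E_1=\sum d_j^2-2\theta_0^2$, $E_2\le4\sum d_j^2$, and $E_k\ge-A_k$. So (\ref{eq:I}) follows once we show that
\begin{equation}\label{eq:goalI}
\sum_{k\ge2}p_kA_k\le\mathcal N:=\frac{9\alpha}5\theta_0^2+\sum_jL_jd_j^2,\qquad
L_j:=\frac{2j}{3+5u}+\frac j{j^2+u}-\alpha-4q .
\end{equation}

First we bound $L_j$. We have $L_1=\frac2{3+5u}+\frac{2u}{(1+u)^2}-\frac1{4+u}-4q$. For $u\le\frac12$ the first two terms add up to
at least $\frac23$, so $L_1\ge\frac5{12}$. For $u\ge\frac12$ we have $L_1\ge\frac14+\frac49-\frac29-\frac4{50}$.
In both cases $L_1\ge0.39$. For $j\ge2$, the inequality $\frac2{3+5u}-\frac1{1+u}\ge-0.4$ and (\ref{eq:cubic}) give
\[
L_j\ge L_1-0.4+\frac{j-2}4+\frac j{j^2+1}\ge\frac j6 .
\]

Next write $\theta_n+\theta_m=2\theta_0-\sum_j(\mathbf 1_{j\le n}+\mathbf 1_{j\le m})d_j$. The Cauchy--Schwarz inequality gives
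\[
A_k\le\mathcal N\Big[\frac{10k}{9\alpha}+\sum_j\frac{(k-j)_++(k-2j)_+}{L_j}\Big].
\]
We multiply by $p_k$ and sum over $k$. We use $\sum_{k\ge3}kp_k\le\frac1{12}$ and $\sum_{k\ge3}(2k-3)p_k\le0.102$, and for $j\ge2$
we use (\ref{eq:Phi}). The result is
\[
\sum_{k\ge2}p_kA_k\le\mathcal N\Big[\Big(\frac{20p_2}{9\alpha}+\frac{p_2}{0.39}+\frac5{54\alpha}\Big)
+\frac{0.102}{0.39}+\frac54\big(\zeta(3)-1\big)\Big].
\]
The last two terms add up to less than $0.515$. If $p_2=0$, the first group is at most $\frac{25}{54}<0.463$.
If $p_2>0$, it is at most $\frac4{27}+\frac\alpha{5.85}+\frac5{54\alpha}$. This is convex in $\alpha$ and is below $0.45$ at $\alpha=0.4$
and at $\alpha=1.25$. So the bracket is less than $1$. This proves (\ref{eq:goalI}) and completes the proof of Proposition~2.
\QED

\section{From the virial identity to $T_c$}

Write $\fL(T)=\pi T(\fO+\mathfrak B(T))$. The operator $\mathfrak B(T)$ is bounded, and it is continuously differentiable in norm,
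because $|g'|\le f$ and $\sum_\ZZ f\le1+\pi\vp$. So $\eps$ is locally Lipschitz.
If $X$ is finite, $\fL(T)$ has compact resolvent. For a normalized ground state $\theta$ at temperature $T$, the function
$T'\mapsto\langle\theta,\fL(T')\theta\rangle$ then touches $\eps$ from above at $T$. Consequently
\begin{equation}\label{eq:HF}
\eps'(T)=\langle\theta,\fL'(T)\theta\rangle\qquad\text{wherever $\eps$ is differentiable.}
\end{equation}
Next, $\sum_n\theta_n^2=\sum_jj\,d_j(\theta_{j-1}+\theta_j)$, so the Cauchy--Schwarz inequality gives
$1\le2J(\theta)\langle\theta,\fO\theta\rangle$. A normalized ground state has $\langle\theta,\fO\theta\rangle\le1+2\|\mathfrak B(T)\|$.
Therefore
\begin{equation}\label{eq:Jlow}
J(\theta)\ge\frac1{2+4\|\mathfrak B(T)\|}.
\end{equation}

\subsection{Proof of Theorems 1 and 2, and of Corollary 1}

The next lemma is the multiband version of the ordering of the optimizer used in \cite{BR,KAY2,Kon,Rens1}.
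Like \cite{Kon}, we obtain it by power iteration.

\hd{Lemma 2} \textsl{Let $X$ be finite and assume the hypotheses of Theorem~1. Then $\fL(T)$ has a ground state with
$\theta(x)\in\mathcal C$ for every $x$.}

\pf{Proof} Summation by parts gives
\begin{equation}\label{eq:Dminus}
(\fD[f]\theta)_{j-1}-(\fD[f]\theta)_j=\sum_{l\ge1}\big(f(j-l)-f(j+l)\big)d_l,
\end{equation}
and the coefficients are non-negative. So $\fD[f]$ preserves $\mathcal C$.
Write $\fL=W-Y$, where $W$ multiplies by $\tilde\omega_n(x)$, which is positive and increasing in $n$.
Then the bounded operator $Y$ preserves $\mathcal C^X$, and so does $(W+c)^{-1}$ for $c>0$.
For $c>\|Y\|$, the Neumann series shows that the positive compact operator $(\fL+c)^{-1}$ preserves $\mathcal C^X$.
This cone is closed and spans a dense subspace, so one of its elements has a nonzero projection onto the ground space.
The normalized iterates of that element converge to a ground state in the cone. \QED

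\pf{Proof of Theorems 1 and 2} First let $X$ be finite. In the case of Theorem~1, use Lemma~2 and Proposition~2(a), and put $c:=1$.
In the case of Theorem~2, use Proposition~2(b), and put $c:=1-\frac14\mathrm{ess\,sup}\,\lambda$.
In both cases (\ref{eq:virial}), (\ref{eq:HF}) and (\ref{eq:Jlow}) give, for $T_1<T_2$,
\begin{equation}\label{eq:slope}
\eps(T_2)-\eps(T_1)\ge\frac{\pi c\,(T_2-T_1)}{2+4\max_{[T_1,T_2]}\|\mathfrak B\|}.
\end{equation}

For general $X$, restrict the form of $\fL$ to functions that are constant on the cells of a finite partition of $X$.
This gives a multiband model whose kernels are the cell averages of the original ones. The hypotheses are inherited, and
neither $\|\mathfrak B\|$ nor $\mathrm{ess\,sup}\,\lambda$ increases. Since $\eps(T)$ is the infimum over all partitions,
(\ref{eq:slope}) holds for $X$. By Remark~2, $\eps$ is eventually positive, so the critical temperature is unique.

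For the last claim of Theorem~1, we use the trial state from the proof of \cite[Thm.~5]{KAY2}. Take $\theta_n(x)=1/(2n+1)$ for $n<N$,
and $\theta_n=0$ otherwise. Put $H:=\sum_{n<N}1/(2n+1)$ and $\bar\lambda:=\int\lambda(x)dx$. Then $\Gamma\theta=0$, and as $T\to0$,
\[
\frac{\langle\theta,\fL\theta\rangle}{\pi T}\to(1+\bar\lambda)H-2\bar\lambda H^2 .
\]
This is negative for large $N$. \QED

\pf{Proof of Corollary 1} Put $\psi_n(x):=|e^{i\theta_n(x)}-1|$, so that $1-\cos\theta=\frac12\psi^2$. The triangle inequality gives
\[
1-\cos(\theta-\theta')\ge\tfrac12(\psi-\psi')^2,\qquad1-\cos(\theta+\theta')\le\tfrac12(\psi+\psi')^2 .
\]
Hence $2\pi TK(\Theta)\ge\langle\psi,\fL\psi\rangle\ge\eps(T)\|\psi\|^2$, which settles $T\ge T_c$.
For $T<T_c$, choose a bounded $\theta$, finitely supported in $n$, with $\langle\theta,\fL\theta\rangle<0$. Then
$2\pi TK(t\theta)=t^2\langle\theta,\fL\theta\rangle+O(t^4)$, which is negative for small $t\ne0$. \QED

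\subsection{Proof of Theorem 3}

Here $\lambda_k=\int f_\omega(k)\nu(d\omega)$, and $\lambda_1$ is a continuous, non-increasing function of $T$.

\hd{Lemma 3} \textsl{In the setting of Theorem~3, an eigenvector of $\fL(T)$ with eigenvalue $\le0$ satisfies
$2J(\theta)\le(1+\lambda_1)\theta_0^2$.}

\pf{Proof} Divide the eigenvalue equation by $\pi T$. Subtract the $j$-th component from the $(j-1)$-th, multiply by $d_j$, and sum
over $j$. The eigenvalue side is $\le0$. The diagonal part of the operator contributes
\[
\sum_j\Big(2j+\sum_{k=-j}^{j-1}\lambda_k\Big)d_j^2-\sum_j(1+\lambda_j)(\theta_{j-1}^2-\theta_j^2).
\]
The last sum is at most $(1+\lambda_1)\theta_0^2$, because $\lambda_j$ decreases with $j$.
By (\ref{eq:Dminus}), the phonon pairing term contributes $-\sum_{j,l}(\lambda_{j-l}-\lambda_{j+l})d_jd_l$.
This matrix has non-negative entries and row sums $\sum_{k=-j}^{j-1}\lambda_k$, so the $\lambda_k$ in the first sum above absorb it.
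The Coulomb term contributes $\mu/2$ times the convolution form of $f_{\omega_c}$, evaluated on the odd extension of $d$.
It is non-negative by (\ref{eq:fhat}). \QED

\pf{Proof of Theorem 3} The trial state $(1,0,0,\dots)$ gives
\[
\frac{\eps(T)}{\pi T}\le1-\lambda_1+\mu\big(1+f_{\omega_c}(1)\big)<2-\lambda_1 .
\]
So $\eps<0$ outside the half-line $(T_*,\infty)$ on which $\lambda_1<2$.
Let $T>T_*$ and $\eps(T)\le0$. By Lemma~3, a ground state satisfies $J(\theta)\le\frac32\theta_0^2$. Propositions~1 and~2(c) then give
\[
\langle\theta,\fL'(T)\theta\rangle\ge\pi\big(1-\tfrac12\lambda_1\big)J(\theta)>0 .
\]

Suppose now that $T_2>T_*$ and $\eps(T_2)\le0$. By the last inequality, $\eps<0$ immediately to the left of $T_2$.
If $\eps$ had a zero in $(T_*,T_2)$, let $T_1$ be the largest one. On $(T_1,T_2)$ we would have $\eps<0$, and hence $\eps'>0$ almost
everywhere. This would force $\eps(T_1)<0$, a contradiction. So $\eps<0$ on $(0,T_2)$. With Remark~2 the theorem follows. \QED

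\section{A re-entrant model}\label{sec:reentry}

We now prove Theorem~4. Impurities make the pair susceptibility almost independent of $T$, up to a term of order $-T^2$.
A soft phonon adds a term that increases linearly with $T$, provided that the gap on its band vanishes at zero frequency.
The Coulomb repulsion is used to produce such a gap.

\subsection{The impurities and the soft phonon}

Let $\fE_0:=\fE[k^{-2}]$, where the value at $k=0$ is irrelevant.

\hd{Lemma 4} \textsl{$\fE_0\ge-1.99$.}

\pf{Proof} Put $v_n:=2\sum_{k>n}k^{-2}$ and $c_{nm}:=(n-m)^{-2}+(n+m+1)^{-2}$. By (\ref{eq:E}),
\[
\langle\theta,\fE_0\theta\rangle=\sum_{n<m}c_{nm}(\theta_n-\theta_m)^2-\sum_nv_n\theta_n^2 .
\]
Put $b_m:=1.99-v_m$, which is positive for $m\ge1$. In the first sum keep only the terms with $n=0$, and minimize over each
$\theta_m$ with $m\ge1$. This gives
\[
\langle\theta,(\fE_0+1.99)\theta\rangle\ge\theta_0^2\Big[b_0+\sum_{m\ge1}\frac{b_mc_{0m}}{b_m+c_{0m}}\Big].
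\]
Here $b_0>-1.30$. The terms with $m=1$ and $m=2$ exceed $0.44$ and $0.27$. For $m\ge3$ we have $b_m>1.42$ and $c_{0m}<0.174$, while
$\sum_{m\ge3}c_{0m}>0.678$. So these terms add up to more than $0.60$, and the bracket is positive. \QED

Let $X=\{1,2\}$ have the weights $p:=\frac1{400}$ and $1-p$. Let $e$ be the normalized indicator of band~1, and let $\Pi$ be the
projection onto $e$. Let $e_1\equiv1$ and $e_2$ form an orthonormal basis with $e=\sqrt p\,e_1+\sqrt{1-p}\,e_2$.
For $b>1$ take $\gamma^Z\equiv b$ and $\gamma^\Delta\equiv b-1$. Then $\Gamma e_1=e_1$ and $\Gamma e_2=be_2$.

We couple band~1 to itself by an Einstein phonon of frequency $\omega_s$ and strength $2\eta/\omega_s^2$. Put $h:=2\pi T$.
As $\omega_s\to0$, its contribution to $\fL$ converges in norm to $(\eta/h)\fE_0\otimes\Pi$. We only need strict inequalities at two
temperatures, so we may work with this limit. From now on $\omega$ also denotes multiplication by $\omega_n$, and
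$(\cdot,\cdot):=h\langle\cdot,\cdot\rangle$. Put
\[
\fL_0:=\omega+\Gamma+\frac\eta h\,\fE_0\otimes\Pi,\qquad v:=e_1-b\sqrt{\tfrac p{1-p}}\;e_2,
\]
\[
\psi(\omega):=\langle e,(\omega+\Gamma)^{-1}v\rangle=\sqrt p\,\Big(\frac1{1+\omega}-\frac b{b+\omega}\Big),\qquad
I:=\int_0^\infty\psi'(\omega)^2d\omega .
\]
Note that $\psi(0)=0$. As $b\to\infty$ we have $\langle e,\Gamma^{-1}e\rangle\to p$ and $I\to p/3$. Since $1.99<2(1-p)$, we can fix $b$,
$s_1$ and $s_2$ such that
\begin{equation}\label{eq:window}
1.99\,\langle e,\Gamma^{-1}e\rangle<s_1<s_2<6(1-p)I .
\end{equation}
We consider the two temperatures given by $h_i:=s_i\eta$. By Lemma~4 and $\Pi\le\langle e,\Gamma^{-1}e\rangle\Gamma$, at both of them
\begin{equation}\label{eq:L0pos}
\fL_0\ge\omega+c_0,
\end{equation}
with $c_0>0$ independent of $\eta$.

\subsection{The pair susceptibility}

For $\Omega\ge1$ put $L(\omega):=\Omega^2/(\Omega^2+\omega^2)$, and define $\Xi(h,\Omega):=(Lv,\fL_0^{-1}Lv)$.

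\hd{Lemma 5} \textsl{If $\eta$ is small enough, then $\lim_{\Omega\to\infty}[\Xi(h_2,\Omega)-\Xi(h_1,\Omega)]$ exists and is positive.}

\pf{Proof} Put $G_\Omega(\omega):=L(\omega)^2\langle v,(\omega+\Gamma)^{-1}v\rangle$. Let $\psi_h:=(\psi(\omega_n))_n$ and
$w_h:=h^{-1}\fE_0\psi_h$. We expand $\fL_0^{-1}$ to second order about $(\omega+\Gamma)^{-1}$, with exact remainder.
Since $L(\omega+\Gamma)^{-1}v\to(\omega+\Gamma)^{-1}v$ in $\ell^2$, we obtain
\begin{equation}\label{eq:chi}
\chi(h):=\lim_{\Omega\to\infty}\Big[\Xi-\int_0^\infty G_\Omega\Big]
=\chi_0(h)-\eta\langle\psi_h,\fE_0\psi_h\rangle+\eta^2\big(w_he,\fL_0^{-1}w_he\big).
\end{equation}
Here $\chi_0(h)$ is the limit of the midpoint-rule error $h\sum_nG_\Omega(\omega_n)-\int G_\Omega$. We evaluate the three terms for
$h=s\eta$ and $\eta\to0$, with $s\in\{s_1,s_2\}$.

\textsl{First term.} We have $|G_\Omega''|\le C(1+\omega)^{-3}$ uniformly in $\Omega$. So the limit can be taken cell by cell, and
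\[
\chi_0(h)=\frac{h^2}{24}G_\infty'(0)+o(h^2)=-\frac{h^2}{24(1-p)}+o(h^2).
\]

\textsl{Second term.} By (\ref{eq:E}),
\[
\langle\psi_h,\fE_0\psi_h\rangle=\frac{h^2}2\sum_{n,m}H(\omega_n,\omega_m)-\frac{h^2}2\sum_n\psi'(\omega_n)^2,
\]
where the last sum removes the diagonal of the first part of
\begin{align*}
H(\omega,\omega')&:=\Big(\frac{\psi(\omega)-\psi(\omega')}{\omega-\omega'}\Big)^2
-\Big(\frac{\psi(\omega)+\psi(\omega')}{\omega+\omega'}\Big)^2\\
&\phantom{:}=p(b-1)^2\,\frac{(b-\omega\omega')^2-\big(b+\omega\omega'+2(1+b)\frac{\omega\omega'}{\omega+\omega'}\big)^2}
{\big[(1+\omega)(b+\omega)(1+\omega')(b+\omega')\big]^2}.
\end{align*}
The function $H$ is bounded and integrable. Its second derivatives are bounded by
$C\big(1+\frac1{\omega+\omega'}\big)(1+\omega)^{-2}(1+\omega')^{-2}$. So the midpoint-rule error is $O(h^2)$ on the corner cell, and
$O(h^2)$ in total on the other cells. Hence
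\[
\langle\psi_h,\fE_0\psi_h\rangle=\tfrac12\iint H-\tfrac12hI+o(h).
\]

\textsl{Third term.} Identify sequences with even step functions on $\RR$ of mesh $h$. Then $\fE_0$ is the Fourier multiplier
$m(h\xi)$ minus multiplication by $v_n$, where $m$ is $2\pi$-periodic and $m(\tau)=\pi|\tau|-\tau^2/2$ for $|\tau|\le\pi$.
In this form $\fE_0$ acts on all of $L^2$. It is uniformly bounded and tends to $0$ strongly as $h\to0$.

The quotient $m(\tau)/(e^{i\tau}-1)$ is bounded and has one-sided limits at $0$. The difference quotients of $\psi_h$ converge in $L^2$.
Moreover, $h^{-1}v_n\psi(\omega_n)\to2\psi(\omega)/\omega$ in $L^2$, because $h^{-1}v_n\le2/\omega_n$ and $\psi(0)=0$.
Therefore $w_h$ converges in $L^2$ to some $w$.
Since $\eta/h$ is fixed, (\ref{eq:L0pos}) and the resolvent identity give
\[
\big(w_he,\fL_0^{-1}w_he\big)\to\int_0^\infty w^2\langle e,(\omega+\Gamma)^{-1}e\rangle\,d\omega ,
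\]
and this limit does not depend on $s$.

Collecting terms, we have, with constants $C_1,C_2$ independent of $s$,
\[
\chi(s\eta)=C_1\eta+\eta^2\Big[C_2+\frac{Is}2-\frac{s^2}{24(1-p)}\Big]+o(\eta^2).
\]
By (\ref{eq:window}), the bracket is larger at $s_2$ than at $s_1$. \QED

\subsection{Proof of Theorem 4}

Fix $\eta$ as in Lemma~5. From now on, constants may depend on $\eta$ but not on $\Omega$.
Put $C_v:=\max_xv(x)^2$. Add an Einstein phonon of frequency $\Omega$ with the non-negative coupling $t\,(v(x)v(y)+C_v)$.
Add the Coulomb term with $\mu\equiv tC_v$ and $\omega_c=\Omega$. We restrict $t$ to
\[
0\le t\le t_\Omega:=\frac2{|v|^2\ln\Omega},
\]
so that $\mu<\mu_0$ for large $\Omega$. The constant parts of the two pairing kernels cancel. With $Z(x):=\int(v(x)v(y)+C_v)dy$, we get
\[
\fL=\fL_0+tB-t\,Lv\,(Lv,\cdot\,),\qquad B:=\tfrac h2\,\fS[f_\Omega]\otimes Z-Q\otimes v\langle v,\cdot\,\rangle ,
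\]
where $(Q\theta)_n:=h\sum_mQ(\omega_n,\omega_m)\theta_m$ and
\[
Q(\omega,\omega'):=\tfrac12\big[L(\omega-\omega')+L(\omega+\omega')\big]-L(\omega)L(\omega').
\]
This kernel vanishes when either argument does, and
\begin{equation}\label{eq:Q}
|Q(\omega,\omega')|\le C\,\Omega^{-1}\min\{\omega,\omega'\}\,L(\omega-\omega').
\end{equation}
Also, the diagonal entries of $\frac h2\fS[f_\Omega]$ lie between $\omega_nL(\omega_n)$ and $\omega_n$.
By the Schur test and (\ref{eq:L0pos}), we get $\pm B\le C\omega\le C\fL_0$. For large $\Omega$ the operator $\fL_0+tB$ is thus positive
definite, and we may define
\[
Y_i(t):=\big(Lv,(\fL_0+tB)^{-1}Lv\big)\qquad\text{at }h=h_i .
\]
By the criterion for rank-one perturbations, $\eps>0$ at $h_i$ if $tY_i<1$, and $\eps<0$ at $h_i$ if $tY_i>1$.

Put $\varphi:=\fL_0^{-1}Lv$ and $\varphi_0:=Lv/\omega$. By (\ref{eq:chi}), $(\varphi,\fL_0\varphi)=\Xi=|v|^2\ln\Omega+O(1)$. Hence
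\[
Y_i(t)=\Xi(h_i,\Omega)-t\,(\varphi,B\varphi)+O(t^2\ln\Omega).
\]
The vector $\fL_0(\varphi-\varphi_0)=-(\fL_0-\omega)\varphi_0$ is bounded in $\ell^2$ uniformly in $\Omega$. So
$(\varphi,B\varphi)=(\varphi_0,B\varphi_0)+O(\sqrt{\ln\Omega})$.
In $(\varphi_0,B\varphi_0)$, the diagonal part contributes $\langle v,Zv\rangle\ln\Omega+O(1)$. By (\ref{eq:Q}), the part containing $Q$ is
bounded by $C\Omega^{-1}\big(h\sum_nL(\omega_n)\,\omega_n^{-1/2}\big)^2=O(1)$. Therefore, uniformly in $t\le t_\Omega$,
\[
Y_i(t)=\Xi(h_i,\Omega)-t\,\langle v,Zv\rangle\ln\Omega+o(1).
\]

The middle term is the same for $i=1$ and $i=2$. By Lemma~5, for large $\Omega$ we have $Y_1(t)<Y_2(t)$ for all $t\le t_\Omega$.
Moreover, $t_\Omega Y_i(t_\Omega)\to2$. By continuity there is a $t\in(0,t_\Omega)$ with $t(Y_1+Y_2)=2$, and for this $t$ we have
$tY_1<1<tY_2$. Thus $\eps(T_1)>0>\eps(T_2)$, where $T_i:=h_i/2\pi$. These inequalities persist for small $\omega_s>0$, and Remark~2
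supplies $T_3$. \QED

\section{Summary and Outlook}

\subsection{Summary}

The uniqueness of $T_c$ was proved at strong coupling in \cite{KAY2}, and at all couplings in \cite{Kon,Rens1}, for the isotropic model
without repulsion. We have shown that it holds for attractive interactions of any strength and any anisotropy, with impurities
(Theorem~1). It holds for arbitrary repulsion and arbitrary even-frequency pairing symmetry if the coupling strength stays below $4$
(Theorem~2). It holds in the isotropic model at every coupling if $\mu\le\frac12$ (Theorem~3). It fails in general
(Theorem~4).

\subsection{Outlook}

We do not claim that the constants $4$ and $\frac12$ are optimal. By Theorem~4, the best constant in Theorem~2 is finite.
We do not know whether Theorem~3 holds for all $\mu$. Our counterexample uses magnetic scattering, and we do not know whether a clean
material can be re-entrant. Finally, we have not studied the nonlinear anisotropic equations below $T_c$, apart from Corollary~1.

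\end{document}
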